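\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand\M{{\mathcal M}}
\newcommand\A{{\mathcal A}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\Sp{\mathrm{Sp}}

\begin{document}
\title{Nodality of genus two curves on abelian surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutsen and Lelli-Chiesa proved that the genus $2$ curves in the polarizing
linear system of a general $(d_1,d_2)$-polarized abelian surface are all nodal
precisely when $4$ does not divide $d_2$. We give a short proof of their
theorem, in which limit linear series and generalized Severi varieties are
replaced by a count of torsion points on a product of two elliptic curves. We
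also recover the list of possible singularities and the existence of a nodal
genus $2$ curve for every type of polarization.
\end{abstract}

\maketitle

\section{Introduction}

On a general complex abelian surface, curves of geometric genus $2$ take the
place that rational curves have on a $K3$ surface. They are images of theta
divisors under isogenies, a description that underlies their enumeration by
G\"ottsche \cite{Go} and Debarre \cite{De}. Chen \cite{Ch} showed that rational
curves in the primitive class of a general $K3$ surface have only nodes. In the
abelian case, the singularities were studied by Lange and Sernesi \cite{LS} and
then determined by Knutsen and Lelli-Chiesa, whose main result is the following.

\begin{thm}[{\cite[Thm.~1.1]{KL}}]\label{main}
For a general polarized abelian surface $(S,L)$ of type $(d_1,d_2)$, the genus
$2$ curves in $|L|$ are all nodal if and only if $4\nmid d_2$.
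\end{thm}

Here $d_1\mid d_2$, a genus $2$ curve is an integral curve whose normalization
has genus $2$, and \emph{general} means outside a proper Zariski closed subset
of the moduli space. The purpose of this note is to give a simpler proof of
Theorem \ref{main}. It also shows, as in \cite{KL}, that the singularities other
than nodes are ordinary points of multiplicity $3$, $4$ or $6$
(cf.\ Remark \ref{mult}). Moreover, it yields the statement from which the
nonemptiness of Severi varieties is deduced in \cite[Cor.~1.3]{KL}:

\begin{thm}[{\cite[Thm.~1.2]{KL}}]\label{nodal}
For a general polarized abelian surface $(S,L)$ of any type, at least one genus
$2$ curve in $|L|$ is nodal.
\end{thm}

Let us describe the proofs. Points identified by an isogeny differ by torsion.
Following \cite{KL}, we use this to reduce both theorems to a property of a
general curve, which is \cite[Thm.~1.4]{KL} phrased without linear series.

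\begin{thm}\label{torsion}
Fix an integer $N\geq1$ and let $[C]\in\M_2$ be general. Any three distinct
points $P_1,P_2,P_3\in C$ with $NP_1\sim NP_2\sim NP_3$ are Weierstrass points.
\end{thm}

The difficulty lies in this statement. The proof in \cite{KL}, which is the only
one we are aware of, analyses limit linear series on a chain of rational curves
joining two elliptic curves. It then rules out cusps on certain plane elliptic
curves by adapting the deformation theory of Caporaso and Harris.

We specialize the Jacobian to a product of elliptic curves and keep track only
of the three torsion points $P_i-P_j$. The theta divisor now has two components,
so two of the three points lie on the same one, and their difference belongs to
a factor of the product. However, we are free to choose the level structure on
the product. For a random choice, a point of order $n$ falls in one of the two
factors with probability at most $2/(n^2+1)$. Unless all three differences have
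order $2$, these probabilities add up to at most
\[
\frac25+\frac15+\frac15<1,
\]
and some choice gives a contradiction. Apart from basic facts on Jacobians, the
argument uses only the existence and irreducibility of the moduli space of
principally polarized abelian surfaces with level structure.

Several ingredients have precedents. Specialization of torsion sections to a
product occurs at the end of the degeneration argument in \cite[\S3]{KL}, and is
used for $3$-torsion points in \cite[\S7]{HJY}. Products of elliptic curves serve
to study curves on abelian surfaces in \cite{BrL,Za}. Poonen and Stoll
\cite[Thm.~7.1]{PS} use symplectic monodromy to show that the only torsion points
on a generic hyperelliptic curve, embedded by means of a Weierstrass point, are
Weierstrass points. This covers the case of Theorem \ref{torsion} in which one
of the $P_i$ is already known to be a Weierstrass point. The new step here is
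the averaging over level structures.

Section \ref{lattices} contains the reduction to Theorem \ref{torsion}. The
strategy and the examples are those of \cite[\S2]{KL}, but we work with
sublattices of $H_1(S,\ZZ)$ instead of isotropic groups of torsion points. The
condition $4\mid d_2$ then comes out in one line, with no distinction of cases.
Theorem \ref{torsion} is proved in Section \ref{average}, which is independent
of Section \ref{lattices}. No result of \cite{KL} or \cite{LS} is used.

\section{Principal sublattices and proof of the main theorems}\label{lattices}

In this section we assume Theorem \ref{torsion} and turn nodality into a parity
condition on a lattice. We refer to \cite{BL} for standard facts on
polarizations and Jacobians.

\subsection{Principal sublattices and genus $2$ curves}
Write $S=V/\Gamma$ and $d:=d_1d_2$. View $c_1(L)$ as a real alternating form on
$V$ and set $E:=\frac1d c_1(L)$. By definition of the type, $\Gamma$ is an
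orthogonal sum $\langle e_1,f_1\rangle\oplus\langle e_2,f_2\rangle$ with
\[
E(e_1,f_1)=\frac1{d_2},\qquad E(e_2,f_2)=\frac1{d_1}.
\]
Since $d_1\mid d_2$, we have
\begin{equation}\label{integral}
d_2\,E(\Gamma,\Gamma)\subset\ZZ .
\end{equation}

We call a sublattice $\Lambda\subset\Gamma$ of finite index \emph{principal} if
$E$ is integral and unimodular on $\Lambda$. Comparing Pfaffians, its index is
then $d$. The form $E$ is a principal polarization on $A:=V/\Lambda$; we denote
by $\Theta$ a theta divisor, by $\lambda:A\to S$ the natural isogeny and by
$G:=\Gamma/\Lambda\subset A[d]$ its kernel.

\begin{lem}\label{curves}
Up to translation, the genus $2$ curves in $|L|$ are exactly the curves
$\lambda(\Theta)$ obtained from the principal sublattices for which $\Theta$ is
smooth. The map $\Theta\to\lambda(\Theta)$ is the normalization.
\end{lem}

\begin{proof}
Let $\lambda:A\to S$ be any isogeny, with kernel $G$, from a principally
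polarized surface with smooth theta divisor $\Theta$. No nonzero translation
preserves $\Theta$. Hence $\Theta\to\lambda(\Theta)$ is birational and
\begin{equation}\label{pull}
\lambda^*\bigl(\lambda(\Theta)\bigr)=\sum_{g\in G}(\Theta+g)\equiv|G|\,\Theta .
\end{equation}
If $\lambda$ comes from a principal sublattice, the right-hand side is the class
of $\lambda^*L$. Thus $\lambda(\Theta)\equiv L$ and, as $L$ is ample, a
translate of $\lambda(\Theta)$ lies in $|L|$.

Conversely, let $C$ be the normalization of a genus $2$ curve in $|L|$. After a
translation, $C\to S$ is the restriction to $\Theta=C\subset J(C)$ of a
homomorphism $\lambda:J(C)\to S$. This is an isogeny, because its image contains
a curve of genus $2$. Taking self-intersections in \eqref{pull} gives
$2d\,|G|=2|G|^2$. Hence $|G|=d$ and $\lambda^*L\equiv d\,\Theta$, which says that
the lattice of $J(C)$ is a principal sublattice of $\Gamma$.
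\end{proof}

We now specify the generality that we need. The Torelli map identifies $\M_2$
with a dense open subset of the moduli threefold $\A_2$ of principally polarized
abelian surfaces. By Theorem \ref{torsion} with $N=2d$, the following holds
outside a closed subset $B\subset\A_2$ of dimension at most $2$:
\begin{itemize}
\item[$(*)$] $\Theta$ is smooth, and any three distinct points of $\Theta$ whose
differences lie in $A[2d]$ are Weierstrass points.
\end{itemize}
The pairs $(A,G)$ with $[A]\in B$ and $G$ a subgroup of $A[d]$ form an algebraic
family finite over $B$. For any principal sublattice, $S$ is recovered as $A/G$,
with the polarization that pulls back to $d\,\Theta$. Therefore the surfaces
having a principal sublattice with $[A]\in B$ lie in a closed subset of
dimension at most $2$ of the irreducible moduli threefold of
$(d_1,d_2)$-polarized surfaces. From now on we take $(S,L)$ outside this subset,
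so that \emph{every principal sublattice satisfies} $(*)$.

\subsection{Reduction of Theorem \ref{main} to Theorem \ref{torsion}}
Fix a principal sublattice $\Lambda$ and let $W_1,\dots,W_6$ be the Weierstrass
points of $C:=\Theta$. Then $A=J(C)$ and, up to sign, $E$ is the intersection
form on $\Lambda=H_1(C,\ZZ)$. We recall the classical description of this form
modulo $2$.

\begin{lem}\label{weil}
For $u,v\in\Lambda$, the integer $E(u,v)$ is odd if and only if $u/2=W_i-W_j$
and $v/2=W_i-W_k$ in $A$ for some distinct $i,j,k$.
\end{lem}

\begin{proof}
The parity of $E(u,v)$ depends only on the points $u/2,v/2\in A[2]$, and it is
even if they are equal or one of them is zero. The divisors $W_i+W_j$ with $i<j$
are not canonical, hence pairwise inequivalent. So the classes
$W_i-W_j\sim W_i+W_j-K_C$ are the fifteen points of order $2$.

Consider the double cover $C\to\mathbb P^1$, and join the images of $W_i$ and
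$W_j$ by a simple arc avoiding the other branch points. Its preimage is a loop
$\gamma$ with $\gamma/2=W_i-W_j$, because the covering involution acts as $-1$
on holomorphic forms. For two disjoint pairs of indices, the arcs, and hence the
loops, can be chosen disjoint. For two pairs with one common index, the arcs can
be chosen to meet only at their common endpoint, and then the loops cross
exactly once.
\end{proof}

\begin{prop}\label{criterion}
The singularities of $\lambda(\Theta)$ are ordinary. The curve fails to be nodal
if and only if $E(u,v)$ is odd for some $u,v\in\Lambda\cap2\Gamma$.
\end{prop}

\begin{proof}
As $\lambda$ is \'etale, every branch of $\lambda(\Theta)$ is smooth. The
tangent direction in $\mathbb P(V)$ of the branch corresponding to $P\in C$ is
the image of $P$ under the canonical map. Suppose that $P\neq Q$ give tangent
branches through the same point. Then $P-Q\in G$ and $P+Q\sim K_C\sim2W_1$. In
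particular $P$ and $Q$ are not Weierstrass points, and
\[
2(P-W_1)=-2(Q-W_1)=P-Q\in A[d].
\]
The triple $P,Q,W_1$ contradicts $(*)$. Hence the singularities are ordinary.

It follows that $\lambda(\Theta)$ fails to be nodal exactly when $\lambda$
identifies three distinct points of $C$, and by $(*)$ these must be Weierstrass
points. For $u\in\Lambda$, the point $u/2$ lies in $G$ if and only if
$u\in2\Gamma$. We conclude by Lemma \ref{weil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{curves} and Proposition \ref{criterion}. If some genus $2$
curve in $|L|$ is not nodal, there are $u,v\in2\Gamma$ such that $E(u,v)$ is an
odd integer. By \eqref{integral} we have $d_2E(u,v)\in4\ZZ$, so $4\mid d_2$.

Conversely, if $4\mid d_2$, the sublattice
\begin{equation}\label{example}
\Lambda=\bigl\langle\,2e_1,\ \tfrac{d_2}{2}f_1,\ e_2,\ d_1f_2\,\bigr\rangle
\end{equation}
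is principal. Its first two generators lie in $2\Gamma$ and pair to $1$, so it
gives a genus $2$ curve in $|L|$ that is not nodal.
\end{proof}

\begin{rem}\label{mult}
At a singular point other than a node, $\lambda$ identifies only Weierstrass
points, among them $W_1,W_2,W_3$, say. The three nonzero classes in
$A[2]/\langle W_1-W_2,W_1-W_3\rangle$ are represented by $W_1-W_j$ for
$j=4,5,6$. The multiplicity of the point is therefore
\[
2+\tfrac14\,|G\cap A[2]|\in\{3,4,6\}.
\]
All three values occur. The lattice \eqref{example} gives $3$ for odd $d_1$ and
$4$ for even $d_1$. When $4\mid d_1$, the lattice
$\langle 2e_1,\frac{d_2}2f_1,2e_2,\frac{d_1}2f_2\rangle$ gives $6$.
\end{rem}

\begin{rem}
In \cite{KL}, the fact that the singularities are ordinary is quoted from
\cite[Prop.~2.2]{LS}, where it is stated for every abelian surface. We have
proved it directly because generality is needed. On the curve $y^2=x^5+1$, the
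conjugate points $P=(0,1)$ and $Q=(0,-1)$ satisfy $5P\sim5\infty\sim5Q$. The
image of the curve in the quotient of its Jacobian by $\langle P-Q\rangle$ thus
has two tangent branches.
\end{rem}

\subsection{Reduction of Theorem \ref{nodal} to Theorem \ref{torsion}}
Take the principal sublattice
\[
\Lambda=\langle\,e_1,\ d_2f_1,\ e_2,\ d_1f_2\,\rangle .
\]
In any element of $\Lambda\cap2\Gamma$, the coefficients of $e_1$ and $e_2$ are
even. Hence $E$ takes only even values on $\Lambda\cap2\Gamma$. By Lemma
\ref{curves} and Proposition \ref{criterion}, a translate of $\lambda(\Theta)$
is a nodal genus $2$ curve in $|L|$. \qed

\section{Proof of Theorem \ref{torsion}}\label{average}

Replacing $N$ by a multiple, we may assume $N\geq3$. Let $H:=(\ZZ/N\ZZ)^4$, with
its standard symplectic form. A \emph{level structure} on a principally
polarized abelian surface $A$ is a symplectic isomorphism $\varphi:H\to A[N]$.
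The pairs $(A,\varphi)$ have a fine moduli space $\A_2(N)$, which is a
quasi-projective variety finite over $\A_2$. It is irreducible, being a quotient
of the Siegel upper half-space (cf.\ \cite[Ch.~7, \S3]{MFK} and
\cite[Ch.~8]{BL}).

We fix an elliptic curve $F$ and consider the principally polarized surface
\[
A_0:=F\times F,\qquad \Theta_0:=(F\times\{0\})\cup(\{0\}\times F).
\]

\begin{lem}\label{count}
Let $h\in H$ have order $n\geq2$. Among all level structures $\varphi$ on $A_0$,
the proportion of those with $\varphi(h)\in\Theta_0$ is at most $2/(n^2+1)$.
\end{lem}

\begin{proof}
Every primitive vector of $\ZZ^4$ is the first vector of a symplectic basis, so
$\Sp_4(\ZZ)$ moves any integer vector to $(k,0,0,0)$, where $k$ is the greatest
common divisor of its entries. Apply this to a lift of $h$, and then again to
$(k,N,0,0)$. This moves $h$ to $(\gcd(k,N),0,0,0)=(N/n,0,0,0)$. Thus $\Sp(H)$ is
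transitive on the elements of order $n$. As it acts simply transitively on level
structures, $\varphi(h)$ runs through all points of order $n$ of $A_0$ equally
often.

Let $m$ be the number of points of order $n$ of $F$. Exactly $2m$ points of
order $n$ lie on $\Theta_0$. At least $m(n^2-1)$ lie off $\Theta_0$, namely the
points $(x,y)$ with $x$ of order $n$ and $0\neq y\in F[n]$. The proportion is
therefore at most
\[
\frac{2m}{2m+m(n^2-1)}=\frac{2}{n^2+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
Let $h_1,h_2,h_3\in H$ be distinct elements whose three differences $h_i-h_j$,
$i<j$, do not all have order $2$. Then at most one of the differences has order
$2$. Set
\[
Z(h_1,h_2,h_3):=\Bigl\{(A,\varphi)\in\A_2(N)\ :\
\bigcap_{i=1}^3\bigl(\Theta-\varphi(h_i)\bigr)\neq\emptyset\Bigr\}.
\]
The condition does not depend on the choice of the theta divisor $\Theta$, since
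any two are translates of each other. It is Zariski closed. Indeed, \'etale
locally on $\A_2(N)$ the polarization of the universal surface is given by a
relative theta divisor, and the intersection of its three translates is proper
over the base.

We claim that $Z(h_1,h_2,h_3)\neq\A_2(N)$. If $(A_0,\varphi)$ belongs to this
locus, then $\Theta_0$ contains the three points $x+\varphi(h_i)$ for some
$x\in A_0$. Two of them lie on the same component of $\Theta_0$, which is a
subgroup of $A_0$. Hence
\[
\varphi(h_i-h_j)\in\Theta_0\quad\text{for some } i<j .
\]
By Lemma \ref{count}, the proportion of level structures with this property is
at most $\frac25+\frac15+\frac15<1$. This proves the claim.

As $\A_2(N)$ is irreducible, each of the finitely many loci $Z(h_1,h_2,h_3)$ has
dimension at most $2$. The Jacobian of a general $C$ therefore lies outside
their images in $\A_2$. Let $P_1,P_2,P_3\in C$ be distinct points with
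$NP_1\sim NP_2\sim NP_3$. Choose a level structure $\varphi$ on $J(C)$ and put
$h_i:=\varphi^{-1}(P_i-P_1)$. The $h_i$ are distinct, and the points
$\varphi(h_i)$ lie on the theta divisor $C-P_1$. By the choice of $C$, all three
differences $h_i-h_j$ must have order $2$, that is, $2P_1\sim2P_2\sim2P_3$.
Hence $h^0(\mathcal O_C(2P_i))\geq2$, and each $P_i$ is a Weierstrass point.
\end{proof}

\end{document}
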